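\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,parskip,enumerate}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{rem}{Remark}

\begin{document}

\begin{center}
{\Large{\sc A Short Proof of the Determinantal Formula for\\ Catalan Tableaux and TASEP Probabilities}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.2in}
\begin{abstract}
We give a short proof of Mandelshtam's determinantal formula for the total weight of the Catalan tableaux of a given shape, and hence for the steady state of the TASEP with open boundaries. The earlier proofs convert the tableaux into weighted lattice paths, and then apply inclusion--exclusion or the Lindstr\"om--Gessel--Viennot Lemma. We work with the tableaux themselves. Adding a column takes partial sums of a sequence of weights, so deleting columns takes repeated differences. This gives a linear system whose coefficients are the entries of Mandelshtam's matrix, and one row operation evaluates the determinant. The argument also interprets every leading principal minor of the matrix.
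\end{abstract}

\section{Introduction}

The TASEP (Totally Asymmetric Simple Exclusion Process) with open boundaries is a Markov chain on a row of $n$ sites, each of which is vacant or holds one particle. It has three kinds of transitions:
\begin{itemize}
\item If the first site is vacant, it is filled at rate $\alpha$.
\item If the last site is occupied, it is vacated at rate $\beta$.
\item A particle with a vacant site immediately to its right moves there at rate 1.
\end{itemize}

Derrida, Evans, Hakim and Pasquier \cite{derrida} expressed the steady state as a matrix product. Combinatorial descriptions of it, in varying generality, were found by Shapiro and Zeilberger \cite{shapiro}, Duchi and Schaeffer \cite{duchi}, Corteel and Williams \cite{cw2007,cw2011}, and Viennot \cite{viennot}; see \cite{wood} for a survey. We use the description by tableaux, in the form called \emph{condensed} in \cite{M1}.

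\begin{defn}\label{filling_def}
A \textbf{Catalan filling} of a Young diagram is a placement of $\alpha$'s and $\beta$'s in some of its boxes such that:
\begin{enumerate}[i.]
\item A box is empty if there is an $\alpha$ below it in its column or a $\beta$ to its right in its row.
\item Each of the other boxes holds one symbol, $\alpha$ or $\beta$.
\end{enumerate}
The \textbf{weight} of the filling is the product of its symbols.
\end{defn}

\begin{defn}
Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ with $n-k\geq\lambda_1\geq\cdots\geq\lambda_k\geq 0$. A \textbf{Catalan tableau} of \textbf{size} $(k,n)$ and \textbf{shape} $\lambda$ is a Catalan filling of $\lambda$, placed in the northwest corner of a $k\times(n-k)$ rectangle. The weight of the tableau is $\alpha^k\beta^{n-k}$ times the weight of the filling. We write $P_\lambda(\alpha,\beta)$ for the total weight of these tableaux.
\end{defn}

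The link with the TASEP is the following theorem, quoted in the form of \cite[Theorem 1.2]{M2}. We need it only for Corollary \ref{tasep_cor}.

\begin{thm}[Corteel, Williams]\label{cw_thm}
Let $\tau$ be a state of the TASEP with $n$ sites and $k$ particles, and let $\lambda_i$ count the vacant sites to the right of the $i$th particle from the left. The stationary probability of $\tau$ is $P_\lambda(\alpha,\beta)/Z_n$, where $Z_n$ is the total weight of the Catalan tableaux of sizes $(0,n),\ldots,(n,n)$.
\end{thm}

Mandelshtam \cite[Theorem 5.1]{M1} expressed $P_\lambda(\alpha,\beta)$ as a $k\times k$ determinant, which we state as Theorem \ref{main_thm}. We know of two proofs, both hers. Both begin with a weight-preserving bijection from tableaux to weighted lattice paths, related to one of Viennot \cite{viennot}, and then distribute the weight of a path among the rows of $\lambda$. The proof in \cite{M1} continues by inclusion--exclusion. The shorter proof in \cite{M2} continues with a second bijection, to families of disjoint paths in a weighted digraph, applies the Lindstr\"om--Gessel--Viennot Lemma, and finds the matrix entries by counting four kinds of paths. Ciucu \cite{ciucu} treats the unweighted case by disjoint paths as well.

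Our proof needs neither bijection, and it uses neither inclusion--exclusion nor the Lindstr\"om--Gessel--Viennot Lemma. Its only combinatorial input is the list of ways to fill a single column. The rest is the binomial theorem, a telescoping sum, and a row operation. The idea is to sort the fillings by their number of $\beta$'s. The $j$th column of the matrix then expresses the fact that a diagram with fewer than $j$ rows cannot hold $j$ $\beta$'s.

In Section \ref{sec_column} we describe the effect of adding a column. Section \ref{sec_narayana} illustrates the idea when $\alpha=\beta=1$, and Section \ref{sec_det} proves the determinantal formula. In Section \ref{sec_enum} we deduce from the same column rule the $\alpha/\beta$ generalization of the Narayana numbers found in \cite{M1}. Only Sections \ref{sec_column} and \ref{sec_det} are needed for the determinant.

\section{Adding a column to a Catalan filling}\label{sec_column}

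By rule (i), a row of a Catalan filling holds at most one $\beta$. We call a row \textbf{free} if it holds none. Building a tableau column by column while tracking its free rows goes back to \cite{cw2007}, and the following observation appears in \cite[Section 2]{M1}. We include its proof.

\begin{prop}\label{column_prop}
Take a Catalan filling with $a$ $\beta$'s and at most $h$ rows, and attach a column of height $h$ on its left. The extensions to a Catalan filling of the larger diagram are as follows: for each $b$ with $a\leq b\leq h$, there is exactly one with $b$ $\beta$'s in total. Its new column holds one $\alpha$ if $b<h$, and none if $b=h$.
\end{prop}

\begin{proof}
Only the $h-a$ new boxes in free rows can hold symbols. Going up through these boxes, we must write a symbol in each until we have written an $\alpha$, and must leave the rest empty. So we write $s$ $\beta$'s for some $0\leq s\leq h-a$, followed by an $\alpha$ unless $s=h-a$. Put $b=a+s$.
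\end{proof}

The rules for a box involve only boxes below it or to its right. Hence deleting the leftmost column of a Catalan filling leaves a Catalan filling, and every filling of the larger diagram is such an extension.

From now on $\alpha$ and $\beta$ are indeterminates, $[t^b]$ extracts the coefficient of $t^b$, and $\binom{x}{y}=0$ for $y<0$. We fix $\lambda=(\lambda_1,\ldots,\lambda_k)$, set $\lambda_{k+1}=0$, and number the columns from the left.

\begin{defn}
Delete the first $c$ columns of $\lambda$, and let $g_c(b)$ be the total weight of the Catalan fillings of the remaining diagram that have exactly $b$ $\beta$'s. Put
\[
G_c(t)=\sum_{b\geq 0}g_c(b)\,t^b,\qquad S_i=g_0(0)+g_0(1)+\cdots+g_0(i-1).
\]
\end{defn}

Thus $G_0(t)=(1-t)\sum_{i\geq1}S_i\,t^{i-1}$, and $S_{k+1}$ is the total weight of all Catalan fillings of $\lambda$. Also $S_1=\alpha^{\lambda_1}$, since the only filling without a $\beta$ has an $\alpha$ at the bottom of each column.

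If column $c+1$ has height $h$, then Proposition \ref{column_prop} gives
\begin{align}
g_c(b)&=\alpha\sum_{a=0}^{b}\beta^{b-a}g_{c+1}(a)\qquad (0\leq b<h),\label{low}\\
g_c(h)&=\sum_{a=0}^{h}\beta^{h-a}g_{c+1}(a).\label{top}
\end{align}
Finally, deleting the first $\lambda_j$ columns leaves fewer than $j$ nonempty rows, so
\begin{equation}\label{zero}
g_{\lambda_j}(j)=0\qquad(1\leq j\leq k).
\end{equation}

\section{Narayana's determinant}\label{sec_narayana}

To motivate the proof, suppose in this section that $\alpha=\beta=1$. Then \eqref{low} and \eqref{top} merge into the congruence $G_{c+1}\equiv(1-t)G_c \pmod{t^{h+1}}$. The first $\lambda_j$ columns have height at least $j$, so \eqref{zero} becomes
\[
0=[t^j]\,(1-t)^{\lambda_j}G_0(t)=\sum_{i=1}^{j+1}(-1)^{j-i+1}\binom{\lambda_j+1}{j-i+1}S_i\qquad(1\leq j\leq k).
\]
This is a triangular system for the $S_i$. Solving it, as in Step 3 below, gives $S_{k+1}=\det\big(\binom{\lambda_j+1}{j-i+1}\big)_{1\leq i,j\leq k}$, which is Narayana's determinant \cite{narayana}.

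\begin{rem}
For unweighted lattice paths, the use of recurrences, finite differences and triangular systems is classical. See Kreweras \cite{kreweras}, and the accounts in \cite{ksy} and \cite[Section 3]{kmsy}. What we add is that this method applies directly to the tableaux, with both weights, and produces Mandelshtam's entries term by term.
\end{rem}

\section{Enumeration of the weighted Catalan fillings of shape $\lambda$}\label{sec_det}

\begin{thm}[Mandelshtam]\label{main_thm}
Let $n-k\geq\lambda_1\geq\cdots\geq\lambda_k\geq\lambda_{k+1}=0$. The Catalan tableaux of size $(k,n)$ and shape $\lambda$ have total weight
\[
P_\lambda(\alpha,\beta)=\alpha^k\beta^{n-k}\det A_\lambda^{\alpha,\beta},
\]
where $A_\lambda^{\alpha,\beta}=(A_{ij})_{1\leq i,j\leq k}$ has entries
\begin{multline*}
A_{ij}=\beta^{j-i}\alpha^{\lambda_i-\lambda_{j+1}}\left(\binom{\lambda_{j+1}}{j-i}+\beta\binom{\lambda_{j+1}}{j-i+1}\right)\\
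+\beta^{j-i}\alpha^{\lambda_i-\lambda_j}\sum_{\ell=0}^{\lambda_j-\lambda_{j+1}-1}\alpha^{\ell}\left(\binom{\lambda_j-\ell-1}{j-i-1}+\beta\binom{\lambda_j-\ell-1}{j-i}\right).
\end{multline*}
\end{thm}

We abbreviate
\[
B(c,m)=\beta^m\left(\binom{c}{m}+\beta\binom{c}{m+1}\right)=(-1)^{m+1}\,[t^{m+1}]\,(1-t)(1-\beta t)^c .
\]
With $c=\lambda_j-\ell-1$ as the index of summation, the definition of the entries reads
\begin{equation}\label{entry}
\alpha^{-\lambda_i}A_{ij}=\alpha^{-\lambda_{j+1}}B(\lambda_{j+1},j-i)+\frac{\beta}{\alpha}\sum_{c=\lambda_{j+1}}^{\lambda_j-1}\alpha^{-c}B(c,j-1-i).
\end{equation}
We use this formula for $i=k+1$ too. Since $B(c,-1)=1$ and $B(c,m)=0$ for $m<-1$, we have $A_{j+1,j}=1$ and $A_{ij}=0$ for $i>j+1$.

\begin{proof}[Proof of Theorem \ref{main_thm}]
We must show that $\det A_\lambda^{\alpha,\beta}=S_{k+1}$. Both sides are 1 if $k=0$, so let $k\geq1$.

\textbf{Step 1:} Let $0\leq b\leq k$ and $0\leq c\leq\lambda_{b+1}$. The first $c$ columns have height greater than $b$, so \eqref{low} gives $\alpha G_{d+1}\equiv(1-\beta t)G_d\pmod{t^{b+1}}$ for $0\leq d<c$. Iterating this, and using $G_0=(1-t)\sum_i S_i\,t^{i-1}$, we get
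\begin{equation}\label{difference}
g_c(b)=\alpha^{-c}\,[t^b]\,(1-\beta t)^cG_0(t)=\sum_{i=1}^{k+1}(-1)^{b-i+1}\alpha^{-c}B(c,b-i)\,S_i .
\end{equation}

\textbf{Step 2:} Let $1\leq j\leq k$. For $\lambda_{j+1}\leq c<\lambda_j$, column $c+1$ has height $j$. Comparing \eqref{top} with the case $b=j-1$ of \eqref{low} gives $g_c(j)-g_{c+1}(j)=\frac{\beta}{\alpha}\,g_c(j-1)$. We sum over these $c$ and use \eqref{zero}:
\[
g_{\lambda_{j+1}}(j)-\frac{\beta}{\alpha}\sum_{c=\lambda_{j+1}}^{\lambda_j-1}g_c(j-1)=0 .
\]
Each term $g_c(b)$ here has $c\leq\lambda_{b+1}$, so we may substitute \eqref{difference}. The resulting coefficient of $S_i$ is $(-1)^{j-i+1}$ times the right side of \eqref{entry}. Therefore
\begin{equation}\label{system}
\sum_{i=1}^{k+1}y_iA_{ij}=0\qquad(1\leq j\leq k),\qquad\text{where } y_i=(-1)^{i-1}\alpha^{-\lambda_i}S_i .
\end{equation}

\textbf{Step 3:} Since $y_1=1$, replacing the first row of $A_\lambda^{\alpha,\beta}$ by $\sum_{i=1}^k y_i\cdot(\text{row } i)$ preserves the determinant. By \eqref{system}, the new first row is
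\[
-y_{k+1}\,(A_{k+1,1},\ldots,A_{k+1,k})=\big(0,\ldots,0,\,(-1)^{k-1}S_{k+1}\big).
\]
Deleting the first row and last column leaves an upper triangular matrix with 1's on its diagonal. Expansion along the first row now gives $\det A_\lambda^{\alpha,\beta}=S_{k+1}$.
\end{proof}

\begin{rem}
For $1\leq r\leq k$, Step 3 applies equally to the top left $r\times r$ block, using the first $r$ equations of \eqref{system}. It gives
\[
S_{r+1}=\alpha^{\lambda_{r+1}}\det(A_{ij})_{1\leq i,j\leq r}.
\]
So, up to a power of $\alpha$, the $r$th leading principal minor enumerates the fillings with at most $r$ $\beta$'s. For example, $\lambda=(2,1)$ has five fillings, of weights $\alpha^2$, $\alpha^2\beta$, $\alpha\beta$, $\alpha\beta^2$, $\beta^2$, and
\[
A_{(2,1)}^{\alpha,\beta}=\begin{pmatrix}\alpha+\alpha\beta+\beta&\alpha\beta\\ 1&\alpha+\beta\end{pmatrix}.
\]
The first three weights add up to $\alpha A_{11}$, and all five add up to the determinant.
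\end{rem}

\begin{cor}[Mandelshtam]\label{tasep_cor}
In the TASEP on $n$ sites, the state whose occupied sites are $x_1<\cdots<x_k$ has stationary probability
\[
\frac{\alpha^k\beta^{n-k}}{Z_n}\det A_\lambda^{\alpha,\beta},\qquad\text{where }\lambda_i=n-k+i-x_i\quad(1\leq i\leq k).
\]
\end{cor}

\begin{proof}
Of the $n-x_i$ sites to the right of the $i$th particle, $k-i$ are occupied, so $\lambda_i$ are vacant. Apply Theorems \ref{cw_thm} and \ref{main_thm}.
\end{proof}

\section{Formula for the Catalan tableaux in a $k\times m$ rectangle}\label{sec_enum}

Let $N_{m,k}(\alpha,\beta)$ be the total weight of the Catalan tableaux of size $(k,k+m)$, over all shapes. In \cite[Section 6]{M1} this polynomial is computed by attaching a hook to a tableau. Attaching a column is enough here too.

\begin{thm}[Mandelshtam]\label{rectangle_thm}
For $m,k\geq0$ we have $N_{m,k}(\alpha,\beta)=\alpha^k\beta^m\sum_{j=0}^m\sum_{\ell=0}^k\nu_{m,k}(j,\ell)\,\alpha^j\beta^\ell$, where
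\[
\nu_{m,k}(j,\ell)=\binom{k+j-1}{j}\binom{m+\ell-1}{\ell}-\binom{k+j-1}{j-1}\binom{m+\ell-1}{\ell-1}
\]
and $\binom{-1}{0}=1$.
\end{thm}

\begin{proof}
Let $f_{m,k}(j,\ell)$ count the Catalan fillings with $j$ $\alpha$'s and $\ell$ $\beta$'s whose shape fits in a $k\times m$ rectangle. We show by induction on $m+k$ that $f_{m,k}(j,\ell)=\nu_{m,k}(j,\ell)$ for $j\leq m$ and $\ell\leq k$. Both sides vanish if $j<0$ or $\ell<0$. If $m=0$ or $k=0$, both sides are 1 at $(j,\ell)=(0,0)$ and 0 elsewhere in this range.

Let $m,k\geq1$. A shape either has $\lambda_k=0$, or arises by attaching a column of height $k$ to a shape in the $k\times(m-1)$ rectangle. By Proposition \ref{column_prop},
\[
f_{m,k}(j,\ell)=f_{m,k-1}(j,\ell)+\sum_{a=0}^{\ell}f_{m-1,k}(j-1,a)\quad(\ell<k),\qquad
f_{m,k}(j,k)=\sum_{a=0}^{k}f_{m-1,k}(j,a).
\]
On the other hand, Pascal's rule gives
\[
\sum_{a=0}^{\ell}\nu_{m-1,k}(j,a)=\nu_{m,k}(j,\ell)=\nu_{m,k-1}(j,\ell)+\nu_{m,k}(j-1,\ell),
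\]
so $\nu$ satisfies the same two recurrences. The induction hypothesis covers every term on their right sides unless $(j,\ell)=(m,k)$. In that case $f_{m,k}(m,k)=0$ by the second recurrence, since $m-1$ columns cannot hold $m$ $\alpha$'s, and $\nu_{m,k}(m,k)=0$ by the symmetry of binomial coefficients.
\end{proof}

\end{document}
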